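\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Widim}{\mathrm{Widim}}

\begin{document}

\title[Brody curves and Schwarz lemma]{Brody curves, Schwarz lemma and mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsukamoto's estimate $\dim(\M(X):\C)\leq 4e(X)\dim_\C X$ for Brody curves in a projective algebraic set $X$. It consists of evaluating the curves at finitely many points of the unit disc and applying a maximum principle. A variant of the argument gives the sharp upper bound for $\C P^N$.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Brody curves and mean energy}
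M. Tsukamoto \cite{T1} showed that the mean energy of Brody curves controls the mean dimension, in the sense of Gromov \cite{Gromov}, of their moduli space. Our purpose is to derive his estimate directly from the definitions, by means of a Schwarz lemma.

Write $z=x+y\sqrt{-1}$ and $D_r:=\{z\in\C\mid |z|\leq r\}$. A \textit{lift} of a holomorphic curve $f:\C\to\C P^N$ over an open set is a holomorphic map $F$ from that set to $\C^{N+1}\setminus\{0\}$ with $f=[F]$. Every $f$ has a lift over the whole plane. With the Fubini--Study metric in which a line has area one, the norm of $df$ is given by
\begin{equation}\label{eq: laplacian}
 \Delta\log|F|=2\pi|df|^2 .
\end{equation}
A \textit{Brody curve} is a holomorphic curve with $|df|\leq 1$ everywhere.

Throughout the paper $X\subset\C P^N$ is a non-empty algebraic set, which may be singular or reducible. The Brody curves with image in $X$ form a space $\M(X)$, compact and metrizable for locally uniform convergence, on which $\C$ acts by translation. The \textit{mean energy} is defined by
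\[ T(r,f):=\int_0^r\frac{dt}{t}\int_{D_t}|df|^2\,dxdy,\qquad
   e(f):=\limsup_{r\to\infty}\frac{2}{\pi r^2}T(r,f), \]
and $e(X)$ is the supremum of $e(f)$ over $f\in\M(X)$.\footnote{In \cite{T1} the outer integral starts at $1$. For a Brody curve this changes $T(r,f)$ by at most $\pi/2$, so $e(f)$ is the same.}

\subsection{The upper bound on mean dimension}
The main theorem of \cite{T1} (Theorem 1.4 of the 2007 preprint, Theorem 1.5 in the journal) reads as follows.

\begin{theorem}\label{thm: main}
\[ \dim(\M(X):\C)\leq 4e(X)\dim_\C X. \]
\end{theorem}

Here is the idea of our proof. Take $a>e(X)$ and any $m$ distinct points of the unit disc, with $m$ large. Two curves of $\M(X)$ which agree at these points turn out to be almost equal on a disc of area nearly $m/(2a)$. So a point of $X^m$ describes a curve on that large disc up to a small error. The real dimension of $X^m$ divided by this area is $4a\dim_\C X$.

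\begin{remark}
The simplest earlier proof that I know is the original one, which develops arguments of Eremenko \cite[Theorem 2.5]{Eremenko} and Gromov \cite[pp.~329, 396]{Gromov}. It has three parts.
\begin{enumerate}
\item[(i)] Restriction to a fine lattice $\Lambda$ embeds $\M(X)$ in $X^\Lambda$. This uses a generic affine chart, bounds for the characteristic functions of the coordinates and of their differences, a count of lattice points, and Nevanlinna's first main theorem.
\item[(ii)] The shift on $X^\Lambda$ has mean dimension at most $2\dim_\C X$.
\item[(iii)] The mean dimensions for $\Lambda$ and for $\C$ differ by the factor $|\C/\Lambda|$.
\end{enumerate}
We keep the underlying principle, that coincidences of two curves must be paid for by energy. But we replace the uniqueness statement (i) by an inequality on a finite disc, proved from Green's formula, the sub-mean value inequality and the compactness of $\M(X)$. This inequality supplies the very maps that the definition of mean dimension asks for, so (ii) and (iii) are no longer needed. The price is that we obtain no equivariant embedding into a shift.
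\end{remark}

\subsection{The sharp constant for $\C P^N$}
Evaluating a suitable lift of the curve, instead of the curve itself, halves the number of points and costs one more complex dimension at each point.

\begin{theorem}\label{thm: sharp}
\[ \dim(\M(X):\C)\leq 2e(X)(\dim_\C X+1). \]
\end{theorem}

\begin{remark}
Here too, only the proof is claimed to be new. For $X=\C P^N$ equality holds, by the lower bound of Matsuo--Tsukamoto \cite{MT}, and the upper bound is the main result of Tsukamoto \cite{T3}. (These papers use the energy density, which equals $e(\C P^N)$ by \cite[Theorem 1.2]{T2}.) The proof in \cite{T3} combines metric mean dimension, gluing of rational curves and deformation theory. For irreducible $X$ other than a linear space, Liu--Wang--Wu \cite[Corollary 7.4]{LWW} have recently obtained the better bound $2e(X)\dim_\C X$, using rate distortion theory and the geometry of foliations. We use none of these results.
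\end{remark}

\subsection{Organization of the paper}
Section \ref{sec: schwarz} contains the whole proof of Theorem \ref{thm: main}. Section \ref{sec: lifts} is a supplement which proves Theorem \ref{thm: sharp}. The definition of mean dimension is recalled in Section \ref{sec: review}.

\section{Schwarz lemma for Brody curves}\label{sec: schwarz}

As in \cite{T3}, we use the chordal distance on $\C P^N$,
\[ \delta([\xi],[\eta]):=\frac{|\xi\wedge\eta|}{|\xi|\,|\eta|}\leq 1, \]
and the distance $d(f,g):=\max_{z\in D_1}\delta(f(z),g(z))$ on $\M(X)$. The latter is continuous and separates points by the identity theorem, so it induces the topology of the compact space $\M(X)$. We write $A_rv(w)$ for the average of a function $v$ over the circle $|z-w|=r$. Fix a number $a>e(X)$.

\begin{lemma}\label{lem: radius}
There is $L>0$ with the following property. Let $f,g\in\M(X)$ and $w\in\C$, let $F,G$ be lifts of $f,g$ over a neighborhood of $\{|z-w|\leq L\}$, and set
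\[ v:=\pi a|z|^2-\log|F|-\log|G|. \]
Then $v(w)<A_rv(w)$ for some $r\in(0,L]$.
\end{lemma}

\begin{proof}\footnote{The choice of a good radius from a bounded range at every center also occurs in \cite[Section 2]{T2}, where it is followed by a Vitali covering argument.}
Since $e(f)+e(g)<2a$, each pair $(f,g)$ satisfies
\[ T(r,f)+T(r,g)<\pi ar^2 \]
for some $r>0$. For fixed $r$ this is an open condition on the compact space $\M(X)\times\M(X)$. Hence finitely many radii suffice for all pairs. Let $L$ be the largest of them. By (\ref{eq: laplacian}) and Green's formula,
\[ A_rv(w)-v(w)=\int_0^r\frac{dt}{2\pi t}\int_{w+D_t}\Delta v\,dxdy
   =\pi ar^2-T(r,f_w)-T(r,g_w), \]
where $f_w:=f(\cdot+w)$ and $g_w:=g(\cdot+w)$ belong to $\M(X)$. The right-hand side is positive for one of our radii.
\end{proof}

\begin{lemma}\label{lem: schwarz}
Suppose that $f,g\in\M(X)$ agree at $m$ distinct points $p_1,\dots,p_m\in D_1$. Then, for $R>L+1$ and $z\in D_R$,
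\[ \delta(f(z),g(z))\leq\left(\frac{|z|+1}{R-L-1}\right)^m\exp\bigl(\pi a(R^2-|z|^2)\bigr). \]
\end{lemma}

\begin{proof}\footnote{Dividing out the zeros and then using the maximum principle is the classical proof of the Schwarz lemma. Its use for bounding dimensions is also classical; see Siegel \cite{Siegel}. The comparison of $|z|^m$ with a Gaussian is familiar from the Bargmann--Fock space.}
We may assume $f\neq g$. Take lifts $F,G$ over $\C$, let $v$ be as in Lemma \ref{lem: radius}, and put $P(z):=\prod_{j}(z-p_j)$. The vector-valued function $H:=(F\wedge G)/P$ is entire and not identically zero. The function $u:=\log|H|+v$ satisfies
\begin{equation}\label{eq: identity}
 \delta(f(z),g(z))=|P(z)|\exp\bigl(u(z)-\pi a|z|^2\bigr).
\end{equation}
It attains a finite maximum over $D_R$ at some point $w$. Since $\log|H|$ is subharmonic, Lemma \ref{lem: radius} gives $u(w)<A_ru(w)$ for some $r\leq L$. So the circle $|z-w|=r$ is not contained in $D_R$. Thus $|w|>R-L$ and $|P(w)|\geq(R-L-1)^m$. Using (\ref{eq: identity}) at $w$, together with $\delta\leq1$, we get
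\[ u(z)\leq u(w)\leq\pi aR^2-m\log(R-L-1)\quad(z\in D_R). \]
Insert this and $|P(z)|\leq(|z|+1)^m$ into (\ref{eq: identity}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The function $\varphi(t):=2\log t+1-t^2$ is strictly increasing on $(0,1]$, and $\varphi(1)=0$. Fix $0<\theta<1$, so that $\varphi(\theta)<0$. For large $R$, set $m:=\lceil 2\pi aR^2\rceil$, choose distinct points $p_1,\dots,p_m\in D_1$, and consider the continuous map
\[ E:\M(X)\to X^m,\quad f\mapsto(f(p_1),\dots,f(p_m)). \]
Suppose $E(f)=E(g)$ and $t:=(|z|+1)/R\leq\theta$. We have $|z|^2\geq t^2R^2-2R$ and $m\log\frac{R}{R-L-1}=O(R)$. Hence Lemma \ref{lem: schwarz} yields
\[ \log\delta(f(z),g(z))\leq m\log t+\pi aR^2(1-t^2)+O(R)\leq\pi aR^2\varphi(\theta)+O(R), \]
where the implied constants depend only on $a$ and $L$. The right-hand side tends to $-\infty$ as $R\to\infty$. So, given $\varepsilon>0$, the map $E$ is an $\varepsilon$-embedding for the distance
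\[ d_{D_{\theta R-2}}(f,g)=\max_{|z|\leq\theta R-1}\delta(f(z),g(z)) \]
whenever $R$ is large enough. Its target is a finite polyhedron of dimension $2m\dim_\C X$. By the definition (\ref{eq: mean dimension}) of mean dimension,
\[ \dim(\M(X):\C)\leq\lim_{R\to\infty}\frac{2m\dim_\C X}{\pi(\theta R-2)^2}=\frac{4a\dim_\C X}{\theta^2}. \]
Let $\theta\uparrow1$ and $a\downarrow e(X)$.
\end{proof}

\section{Normalizing the lifts}\label{sec: lifts}

We keep $a$, $L$ and $\varphi$ from Section \ref{sec: schwarz}, and take $R>L+1$. A lift $F$ over the open disc $\{|z|<R\}$ will be called \textit{normalized} if $|F(z)|\to1$ as $|z|\to R$. We then regard $|F|$ as a continuous function on $D_R$.

\begin{lemma}\label{lem: lift}
Every $f\in\M(X)$ has a normalized lift $F$, unique up to a constant factor of modulus one. On $D_R$ it satisfies
\begin{gather}
 0\leq-\log|F(z)|\leq\frac{\pi}{2}(R^2-|z|^2),\label{eq: crude}\\
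 -\log|F(z)|\leq\frac{\pi a}{2}(R^2-|z|^2)+\pi LR.\label{eq: fine}
\end{gather}
\end{lemma}

\begin{proof}
Existence is the usual division by an outer function. Let $F_0$ be a lift over $\C$, and let $\psi$ be a holomorphic function on $\{|z|<R\}$ whose real part is the Poisson integral of the boundary values of $\log|F_0|$. Then $F:=\exp(-\psi)F_0$ is normalized. If $hF$ is another normalized lift, then $\log|h|$ is harmonic with boundary value zero, so $h$ is a constant of modulus one.

By (\ref{eq: laplacian}) and $|df|\leq1$, the function $\log|F|$ is subharmonic and $\log|F|+\frac{\pi}{2}(R^2-|z|^2)$ is superharmonic. Both vanish on $|z|=R$. This proves (\ref{eq: crude}).

Let $w$ be a maximum point of $\frac{\pi a}{2}|z|^2-\log|F|$ on $D_R$. Lemma \ref{lem: radius}, with $g=f$ and $G=F$, forces $|w|\geq R-L$. Then $-\log|F(w)|\leq\pi LR$ by (\ref{eq: crude}). So the maximum is at most $\frac{\pi a}{2}R^2+\pi LR$, which is (\ref{eq: fine}).
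\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Set $n:=\dim_\C X$ and $m:=\lceil\pi aR^2\rceil$, and choose distinct points $p_1,\dots,p_m\in D_1$. Let $\hat X\subset\C^{N+1}$ be the affine cone over $X$. Then $\hat X^m$ is the affine cone over an algebraic set $J\subset\C P^{(N+1)m-1}$ of complex dimension $(n+1)m-1$. Using normalized lifts, we get a well-defined map
\[ \Phi:\M(X)\to J,\quad f\mapsto[F(p_1):\dots:F(p_m)]. \]

To see that $\Phi$ is continuous, let $f_k\to f$, and let $F_k$ be normalized lifts of $f_k$. By (\ref{eq: crude}) and Montel's theorem, every subsequence of $(F_k)$ has a further subsequence converging locally uniformly. Its limit still satisfies (\ref{eq: crude}), and is therefore a normalized lift of $f$. Hence $\Phi(f_k)\to\Phi(f)$.

Suppose $\Phi(f)=\Phi(g)$, and let $F,G$ be normalized lifts. There is a constant $c\neq0$ with $F(p_j)=cG(p_j)$ for all $j$. After exchanging $f$ and $g$ if necessary, we have $|c|\leq1$, and so $|F-cG|\leq2$ by (\ref{eq: crude}). The maximum principle, applied to $(F-cG)/\prod_j(z-p_j)$, gives
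\[ |F(z)-cG(z)|\leq2\left(\frac{|z|+1}{R-1}\right)^m\quad(|z|<R). \]
Since $F\wedge G=(F-cG)\wedge G$, we also have $\delta(f,g)\leq|F-cG|/|F|$. Fix $0<\theta<1$. For $t:=(|z|+1)/R\leq\theta$, these two inequalities and (\ref{eq: fine}) show that
\[ \log\delta(f(z),g(z))\leq m\log t+\frac{\pi a}{2}R^2(1-t^2)+O(R)\leq\frac{\pi a}{2}R^2\varphi(\theta)+O(R), \]
again with constants depending only on $a$ and $L$. Thus, given $\varepsilon>0$, the map $\Phi$ is an $\varepsilon$-embedding for $d_{D_{\theta R-2}}$ whenever $R$ is large enough. Therefore
\[ \dim(\M(X):\C)\leq\lim_{R\to\infty}\frac{2(n+1)m-2}{\pi(\theta R-2)^2}=\frac{2(n+1)a}{\theta^2}. \]
Let $\theta\uparrow1$ and $a\downarrow e(X)$.
\end{proof}

\begin{remark}
Both proofs apply without change to any non-empty closed $\C$-invariant subset $\M\subset\M(X)$, with $\sup_{f\in\M}e(f)$ in place of $e(X)$.
\end{remark}

\section{Review of mean dimension}\label{sec: review}

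The following definitions are due to Gromov \cite{Gromov}; see also Lindenstrauss--Weiss \cite{LW}. A continuous map defined on a compact metric space $(K,d)$ is an \textit{$\varepsilon$-embedding} if each of its fibers has diameter at most $\varepsilon$. The least dimension of a finite polyhedron receiving an $\varepsilon$-embedding of $(K,d)$ is denoted by $\Widim_\varepsilon(K,d)$. Our targets $X^m$ and $J$ are admissible by the classical triangulation theorem \cite{Lojasiewicz}: a projective algebraic set of complex dimension $k$ is homeomorphic to a finite polyhedron of dimension $2k$.

For a non-empty bounded set $\Omega\subset\C$, put
\[ d_\Omega(f,g):=\sup_{w\in\Omega}d(f(\cdot+w),g(\cdot+w)). \]
The \textit{mean dimension} of $\M(X)$ is
\begin{equation}\label{eq: mean dimension}
 \dim(\M(X):\C):=\lim_{\varepsilon\downarrow0}\,\lim_{s\to\infty}\frac{\Widim_\varepsilon(\M(X),d_{D_s})}{\pi s^2}.
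\end{equation}
The limits exist. The value is the same for every distance $d$ inducing the topology, and the discs may be replaced by any other amenable sequence, such as the squares $[0,k)^2$ used in \cite{T1}. See \cite[pp.~335--339]{Gromov}.

\begin{remark}
A reader who takes squares as the definition needs only one inequality between the two limits, and it can be checked directly. The function $W(\Omega):=\Widim_\varepsilon(\M(X),d_\Omega)$ is monotone and translation invariant. It is subadditive under unions, as one sees by taking products of $\varepsilon$-embeddings. Given $b>1$, cover $[0,1]^2$ by finitely many discs whose radii $r_i$ satisfy $\sum_i\pi r_i^2<b$. This is possible because Lebesgue measure can be computed from coverings by open discs. Then $W([0,k)^2)\leq\sum_iW(D_{kr_i})$, and hence
\[ \limsup_{k\to\infty}\frac{W([0,k)^2)}{k^2}\leq b\,\limsup_{s\to\infty}\frac{W(D_s)}{\pi s^2}. \]
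Now let $b\downarrow1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Eremenko}
A. Eremenko, Normal holomorphic curves from parabolic regions to projective spaces, preprint, Purdue University (1998).

\bibitem{Gromov}
M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, Math. Phys. Anal. Geom. \textbf{2} (1999) 323--415.

\bibitem{LW}
E. Lindenstrauss, B. Weiss, Mean topological dimension, Israel J. Math. \textbf{115} (2000) 1--24.

\bibitem{LWW}
C. Liu, C. Wang, W. Wu, Mean dimension of Brody curves and the geometry of rational curves, preprint (2026), arXiv:2612.29364.

\bibitem{Lojasiewicz}
S. {\L}ojasiewicz, Triangulation of semi-analytic sets, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964) 449--474.

\bibitem{MT}
S. Matsuo, M. Tsukamoto, Brody curves and mean dimension, J. Amer. Math. Soc. \textbf{28} (2015) 159--182.

\bibitem{Siegel}
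C. L. Siegel, Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1955) 71--77.

\bibitem{T1}
M. Tsukamoto, Moduli space of Brody curves, energy and mean dimension, Nagoya Math. J. \textbf{192} (2008) 27--58, arXiv:0706.2981.

\bibitem{T2}
M. Tsukamoto, Remark on energy density of Brody curves, arXiv:1202.1373 (2012).

\bibitem{T3}
M. Tsukamoto, Mean dimension of the dynamical system of Brody curves, Invent. Math. \textbf{211} (2018) 935--968, arXiv:1410.1143.

\end{thebibliography}

\end{document}
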